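# Definability of ℤ-polyregular functions in arbitrary logics, over words and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ℤ-polyregular function is an integer combination of functions that count the valuations of MSO formulas. Colcombet, Douéneau-Tabot and Lopez proved that, over words, one can decide whether first-order formulas suffice and compute how many free variables are needed. We extend this theorem to every logic whose definability problem for languages is decidable, over words and over ranked trees. A function can be counted in a logic exactly when the trace of its minimal representation is definable in that logic. The least number of variables is the nilpotency order of a canonical ideal.

We then show that this number equals the degree of growth for MSO and FO over trees. For a logic over words, this equality holds exactly when the logic is closed under unambiguous products. Finally, first-order definability is PSPACE-complete for ℤ-weighted word automata.

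## I. Introduction

The definability problem of a logic asks whether a given regular language can be described in it. Over words, it is decidable for first-order logic FO [2], [3]. It is also decidable for the levels $\mathcal B\Sigma_\ell$ of the quantifier alternation hierarchy when $\ell\le3$ [4], [5]. A recent preprint [6] announces decidability at all levels of the closely related dot-depth hierarchy.

Colcombet, Douéneau-Tabot and Lopez [1] raised the same question for counting functions. Write $\#\varphi(w)$ for the number of valuations that satisfy $\varphi$ in $w$. They let $\mathsf{ZPoly}_k$ (resp. $\mathsf{ZSF}_k$) be the ℤ-span of the functions $\#\varphi$, where $\varphi$ is an MSO (resp. FO) formula with at most $k$ free first-order variables. Their main theorem [1, Theorem V.8] says that $\mathsf{ZSF}=\bigcup_k\mathsf{ZSF}_k$ has decidable membership, and that $\mathsf{ZSF}_k=\mathsf{ZSF}\cap\mathsf{ZPoly}_k$. Its proof uses factorization forests and counter-free transducers, which are specific to words and to FO. Their outlook proposes the analogous classes for $\mathcal B\Sigma_1$, and notes that the second assertion fails there.

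Later work includes commutative series with nonnegative weights [7] and a polynomial-space test for boundedness [9]. Over trees, Gallot, Lhote and Nguyễn [8] compute the degree of growth of ℕ-weighted automata and minimize the dimension of MSO queries. Negative weights fall outside these results because of cancellation. For instance, in a binary tree the number of leaves minus the number of inner nodes is constant.

| | Colcombet et al. [1] | This paper |
|---|---|---|
| Inputs | words | words and ranked trees |
| Logics | MSO, FO | all logics (Definition II.1) |
| Criterion for definability | eigenvalues, pumping, transducers | the character is definable (Theorem III.3) |
| Least number of variables | degree of growth | order of an ideal (Theorem IV.3) |
| Complexity for FO over words | decidable | PSPACE-complete (Theorem VI.1) |

*Table I. Summary of the results.*

**Contributions.** Our main result, Theorem IV.3, is a transfer theorem. If definability of languages in a logic $\mathcal L$ is decidable, then one can decide whether a ℤ-rational series is a combination of $\mathcal L$-counting functions. One can also compute such a combination with the fewest variables. Over words the hypothesis is necessary as well. The result covers $\mathcal B\Sigma_1$, $\mathcal B\Sigma_2$ and $\mathcal B\Sigma_3$, although in $\mathcal B\Sigma_1$ a bounded function may need arbitrarily many variables.

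Second, we determine when growth gives the number of variables. A ℤ-rational tree series is in $\mathsf{ZPoly}_k$ if and only if it is $O(|t|^k)$, and $\mathsf{ZSF}_k=\mathsf{ZSF}\cap\mathsf{ZPoly}_k$ holds over trees. Over words, we characterize all logics that satisfy the corresponding equality. Third, we give the exact complexity of the first-order problem of [1].

Several ingredients are classical. Syntactic algebras of series are due to Reutenauer [11]. The relation between growth and counting over words goes back to Schützenberger [10]. The expansion in Theorem III.1 is a tree version of Fox's free differential calculus [12]; see also Lewin [13]. Lemma IV.1 extends a theorem of McNaughton and Zalcstein [14] to trees. For finite monoids, the link between nilpotent ideals and unambiguous products is due to Almeida, Margolis, Steinberg and Volkov [15].

**Outline.** Section II defines the classes. Section III describes them through differences and characters, and Section IV proves the transfer theorem. Section V deals with growth and Section VI with complexity. The remaining technical proofs are in the appendix.

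## II. Counting in a logic

### A. Terms and logics

Fix a finite ranked alphabet with at least one constant. Let $T$ be the set of trees, and $C$ the set of contexts, that is, trees with exactly one hole $\square$. A *term* is a tree or a context. Terms form a two-sorted algebra with the *operations*

$$a(t_1,\dots,t_r),\qquad a(t_1,\dots,c,\dots,t_r),\qquad c\cdot t,\qquad c\cdot c',\qquad \square .$$

A *congruence* is an equivalence on each sort that is compatible with the operations. It is *finite* if it has finitely many classes.

Words over $A$ are the special case where the letters of $A$ are unary and the only constant is an end marker. Both sorts are then copies of $A^*$.

**Definition II.1 (Logic).** A *logic* is a nonempty set $\mathcal L$ of finite congruences that is closed under finite intersections and under passing to coarser congruences. It is *decidable* if one can test whether a finite congruence, given by the tables of its quotient, belongs to $\mathcal L$.

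The logic MSO consists of all finite congruences. The logic FO consists of those whose classes are first-order definable from the labels, the child relations and the ancestor order.

A *prevariety* is a Boolean algebra $\mathcal C$ of regular word languages that is closed under left and right quotients. We identify it with the logic of the finite congruences whose classes lie in $\mathcal C$. This logic is decidable exactly when membership in $\mathcal C$ is. An example is $\mathcal B\Sigma_\ell$ for $\ell\geq 1$, given by Boolean combinations of $\Sigma_\ell$ sentences over the order and the letters.

### B. Counting types

Let $\theta$ be a finite congruence and $X$ a set of nodes of a tree $t$. The *$\theta$-type* of $(t,X)$ is defined recursively. If $X=\varnothing$, it is the class of $t$. Otherwise write

$$t=c\cdot a(t_1,\dots,t_r),\tag{1}$$

where the displayed node $x$ is the lowest common ancestor of $X$, and let $X_i$ be the part of $X$ inside $t_i$. We call $c$ the *top context* of $(t,X)$. The type records the class of $c$, the letter $a$, whether $x\in X$, and the types of the $(t_i,X_i)$.

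Thus we cut $t$ at the nodes of $X$ and at their lowest common ancestors, and keep only the class of each *piece*. The *size* of the type is $|X|$. There are finitely many types of each size. Let $\#\tau(t)$ be the number of sets $X$ such that $(t,X)$ has type $\tau$.

**Definition II.2.** The class $\mathsf{ZPoly}_k[\mathcal L]$ is the ℤ-span of the functions $\#\tau$, where $\tau$ is a $\theta$-type of size at most $k$ and $\theta\in\mathcal L$. We put $\mathsf{ZPoly}[\mathcal L]=\bigcup_k\mathsf{ZPoly}_k[\mathcal L]$.

Refining $\theta$ splits each type into finitely many types, so a single $\theta$ suffices for any given function. The next proposition identifies these classes with the expected ones.

**Proposition II.3.**

1. For a prevariety $\mathcal C$, the class $\mathsf{ZPoly}_k[\mathcal C]$ is spanned by the functions $\#(L_0a_1L_1\cdots a_jL_j)$ with $j\le k$ and $L_i\in\mathcal C$. Such a function counts the factorizations $w=u_0a_1u_1\cdots a_ju_j$ with $u_i\in L_i$.
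2. Let $\mathcal L$ be MSO or FO, or $\mathcal B\Sigma_\ell$ over words. Then $\mathsf{ZPoly}_k[\mathcal L]$ is spanned by the $\#\varphi$, where $\varphi$ is a formula of $\mathcal L$ with at most $k$ free variables.

We write $\mathsf{ZPoly}$ for $\mathsf{ZPoly}[\mathrm{MSO}]$ and $\mathsf{ZSF}$ for $\mathsf{ZPoly}[\mathrm{FO}]$.

### C. Rational series and representations

A function $f\colon T\to\mathbb Z$ is *ℤ-rational* if it is computed by a weighted tree automaton with integer weights (see [17]). Functions of $\mathsf{ZPoly}$ are effectively ℤ-rational, since $\#\varphi$ counts the accepting runs of an automaton that guesses the valuation. From now on, $f$ is ℤ-rational.

Extend $f$ linearly, and the operations multilinearly, to the vector spaces $\mathbb QT$ and $\mathbb QC$. A *representation* is a finite-dimensional quotient $W=(W_T,W_C)$ of this two-sorted linear algebra. We write $\mu$ for the quotient map.

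The *minimal representation* of $f$ is the pair $(V,E)$, where

$$V=\mathbb QT/\{x: f(c\cdot x)=0\text{ for all }c\in C\}$$

and $E\subseteq\operatorname{End}(V)$ is spanned by the actions of the contexts. The space $V$ is a subquotient of the state space of any automaton for $f$, and $(V,E)$ is computable by linear algebra. Put $n=\dim V$. We use two facts.

- **Observability.** If $0\ne x\in V$, then $f(c\cdot x)\neq0$ for some context $c$. If $0\ne x\in E$, then $f(c\cdot x\cdot t)\ne0$ for some context $c$ and tree $t$.
- **Integrality.** The set $\mu(T)$ generates a lattice of $V$ that is preserved by contexts. Hence each $\mu(c)$ has an integer characteristic polynomial.

An *ideal* of a representation is a pair of subspaces $I=(I_T,I_C)$ such that an operation has its value in $I$ whenever one of its arguments is in $I$. An *expression* is a formal composite of operations whose leaves are elements of the representation.

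**Definition II.4 (Order).** Let $I^{[m]}$ be the ideal spanned by the values of the expressions with at least $m$ leaves in $I$. The *order* $\operatorname{ord}(I)$ is the least $k\geq0$ with $I^{[k+1]}=0$, or $\infty$ if there is none.

A congruence $\theta$ gives an ideal $I_\theta$, spanned by the $\mu(s)-\mu(s')$ with $s\mathrel\theta s'$. An ideal $I$ gives a congruence $\theta_I$, which is equality of values modulo $I$. Clearly

$$I_\theta\subseteq I\iff\theta\subseteq\theta_I.\tag{2}$$

Unless stated otherwise, ideals are taken in the minimal representation of $f$.

## III. Differences and characters

A polynomial has degree at most $k$ when its differences of order $k+1$ vanish. We begin with the analogue of this fact for counting functions.

**Theorem III.1 (Differences).** Let $\theta$ be a finite congruence and $k\ge0$. The following are equivalent:

1. $f$ is a ℤ-linear combination of functions $\#\tau$, for $\theta$-types $\tau$ of size at most $k$;
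2. $\operatorname{ord}(I_\theta)\le k$.

When they hold, the combination is computable.

*Proof.* (1) ⇒ (2). Consider a tree-valued expression whose leaves are terms, except for $k+1$ leaves $s_i^0-s_i^1$ with $s_i^0\mathrel\theta s_i^1$. By multilinearity and observability, it suffices to show that $f$ vanishes on it. The expression expands to
$$\sum_{\epsilon\in\{0,1\}^{k+1}}(-1)^{|\epsilon|}\,t_\epsilon,$$
where the tree $t_\epsilon$ contains the terms $s_i^{\epsilon_i}$ as node-disjoint parts.

Fix a type $\tau$ of size at most $k$, and consider the pairs $(\epsilon,X)$ such that $(t_\epsilon,X)$ has type $\tau$. Some part contains no node of $X$. Let $i$ be the least index of such a part. Since this part has at most one hole, it contains no lowest common ancestor of nodes of $X$ either. It therefore lies within one piece.

Exchanging $s_i^0$ and $s_i^1$ preserves the class of that piece, hence the type. It also preserves the index $i$. This is a sign-reversing involution on the pairs, so $\sum_\epsilon(-1)^{|\epsilon|}\#\tau(t_\epsilon)=0$.

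(2) ⇒ (1). Choose a representative in each class, and write $\bar s$ for the representative of $s$. We require $\bar\square=\square$. We define elements $G(t,X)\in\mathbb ZT$.

Put $G(t,\varnothing)=\bar t$. For $X\ne\varnothing$, use the notation of (1) and put $G(t,X)=\bar c\cdot B(t,X)$, where $B$ is defined by three cases.

- If all the $X_i$ are empty, then $x\in X$, and
$$B(t,X)=a(\bar t_1,\dots,\bar t_r)-\overline{a(t_1,\dots,t_r)}.$$
- If exactly one $X_i$ is nonempty, then $x\in X$. With $c_i$ the top context of $(t_i,X_i)$,
$$B(t,X)=\Big(a(\bar t_1,\dots,\bar c_i,\dots,\bar t_r)-\overline{a(t_1,\dots,c_i,\dots,t_r)}\Big)\cdot B(t_i,X_i).$$
- If at least two $X_i$ are nonempty, then $B(t,X)=0$ when $x\in X$. When $x\notin X$,
$$B(t,X)=a\big(G(t_1,X_1),\dots,G(t_r,X_r)\big).$$

By induction, $G(t,X)$ depends only on the type $\tau$ of $(t,X)$; call it $G_\tau$. It is either zero or the value of an expression in which $|X|$ leaves are differences of congruent terms. Hence $f(G_\tau)=0$ when $\tau$ has size greater than $k$.

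Now let $t=a(t_1,\dots,t_r)$ have root $z$, and let $Y$ be a set of nodes other than $z$. Inspecting the three cases, according to the number of nonempty $Y_i$, gives

$$a\big(G(t_1,Y_1),\dots,G(t_r,Y_r)\big)=G(t,Y)+G(t,Y\cup\{z\}).$$

Summing over $Y$ proves, by induction on $t$, that $t=\sum_XG(t,X)$. Therefore $f=\sum_\tau f(G_\tau)\,\#\tau$, where $\tau$ ranges over the types of size at most $k$. The coefficients $f(G_\tau)$ are computable integers. ∎

Whether an ideal has finite order can be read from traces.

**Lemma III.2.** An ideal $I$ has finite order if and only if the trace vanishes on $I_C$. The order is computable from $I$.

The *character* of $f$ is the function $\chi_f\colon C\to\mathbb Z$ given by $\chi_f(c)=\operatorname{tr}\mu(c)$. It does not depend on any logic.

**Theorem III.3 (Characters).** For every logic $\mathcal L$, we have $f\in\mathsf{ZPoly}[\mathcal L]$ if and only if $\chi_f$ is constant on the context classes of some $\theta\in\mathcal L$.

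For a prevariety $\mathcal C$, this says that $\chi_f$ takes finitely many values, each on a language of $\mathcal C$.

*Proof.* The character is constant on the classes of $\theta$ exactly when the trace vanishes on $(I_\theta)_C$. Apply Lemma III.2 and Theorem III.1. ∎

**Example III.4.** Let $A=\{a,b\}$. The character of $\mathbf 1_{aA^*}$ is $2$ on the empty word and $1$ elsewhere, so this function is in $\mathsf{ZPoly}[\mathcal B\Sigma_1]$.

The character of $\mathbf 1_{(ab)^*}$ is $1$ on $(ab)^m$ and $0$ on $(ab)^ma$, for $m\geq1$. These two words have the same scattered subwords of length at most $m$. Hence $\mathbf 1_{(ab)^*}$ cannot be counted in $\mathcal B\Sigma_1$ with any number of variables.

## IV. Canonical ideals

Theorem III.1 leaves infinitely many congruences to try. We now show that one of them is optimal, and we compute it. The starting point is a Burnside property.

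**Lemma IV.1.** If the value of every context in a representation has finitely many distinct powers, then the terms take finitely many values.

Fix $N\ge\max(n,1)$ that is a multiple of the order of every root of unity of degree at most $n$ over $\mathbb Q$. The *pumping ideal* $P$ of $f$ is the ideal generated by the elements

$$\Delta(c)=\mu(c)^{2N}-\mu(c)^N,\qquad c\in C.$$

**Proposition IV.2.** The ideal $P$ is the least ideal $I$ for which $\theta_I$ is finite. Both $P$ and $\theta_P$ are computable.

*Proof.* Lemma IV.1, applied to the quotient by $P$, shows that $\theta_P$ is finite.

Suppose that $\theta_I$ is finite. The minimal polynomial of $\mu(c)$ modulo $I$ has degree at most $n$, and it divides some $z^i(z^p-1)$ with $p\geq1$. It is therefore a power of $z$ times distinct cyclotomic polynomials, and it divides $z^N(z^N-1)$. Thus $\Delta(c)\in I$ for every $c$, and $P\subseteq I$.

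To compute $P$, enumerate the contexts. At stage $j$, compute the ideal $P_j$ generated by the first $j$ elements $\Delta(c)$. Test, by saturation under the operations, whether the terms take at most $j$ values modulo $P_j$. If so, then $P_j=P$ by minimality, and the saturation gives the tables of $\theta_P$. The test eventually succeeds, because $P_j=P$ for all large $j$. ∎

The congruences of $\mathcal L$ that contain $\theta_P$ form a finite nonempty family closed under intersection. Let $\theta^{\mathcal L}$ be the least one, and put $I_{\mathcal L}=I_{\theta^{\mathcal L}}$. In particular, $I_{\mathrm{MSO}}=P$.

**Theorem IV.3 (Transfer).** For every logic $\mathcal L$ over words or trees, every ℤ-rational $f$ and every $k\ge0$,

$$f\in\mathsf{ZPoly}_k[\mathcal L]\iff\operatorname{ord}(I_{\mathcal L})\le k.$$

If $\mathcal L$ is decidable, then one can decide whether $f\in\mathsf{ZPoly}[\mathcal L]$. In the positive case one can compute the least $k$, together with a combination of types of size at most $k$ that equals $f$.

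*Proof.* Let $\theta\in\mathcal L$, and put $I=I_\theta$. The congruence $\theta_I$ contains $\theta$, so it is finite and belongs to $\mathcal L$. Proposition IV.2 gives $P\subseteq I$, whence $\theta_P\subseteq\theta_I$. By definition of $\theta^{\mathcal L}$ we get $\theta^{\mathcal L}\subseteq\theta_I$, and then $I_{\mathcal L}\subseteq I$ by (2).

So $I_{\mathcal L}$ is the least of the ideals $I_\theta$ with $\theta\in\mathcal L$. The equivalence follows from Theorem III.1.

For the algorithm, compute $\theta_P$ and test its finitely many coarsenings for membership in $\mathcal L$. This gives $\theta^{\mathcal L}$. The ideal $I_{\mathcal L}$ is spanned by $P$ and by the differences of representatives of the $\theta_P$-classes that $\theta^{\mathcal L}$ merges. Lemma III.2 computes its order, and Theorem III.1 computes the combination. ∎

**Corollary IV.4.** Let $\mathcal C$ be a prevariety. The problem "given $f$ and $k$, is $f\in\mathsf{ZPoly}_k[\mathcal C]$?" is decidable if and only if $\mathcal C$ has decidable membership. In particular, it is decidable for $\mathcal B\Sigma_1$, $\mathcal B\Sigma_2$ and $\mathcal B\Sigma_3$.

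*Proof.* One direction is Theorem IV.3. For the other, $L\in\mathcal C$ if and only if $\mathbf 1_L\in\mathsf{ZPoly}_0[\mathcal C]$. The three levels have decidable membership by [4], [5]. ∎

**Example IV.5.** Over $\{a,b,a',b'\}$, let $K_k$ be the product of $k$ alternating blocks

$$a\{a,b\}^*\;a'\{a',b'\}^*\;a\{a,b\}^*\cdots .$$

The factorization into blocks is unique, so $\mathbf 1_{K_k}\in\mathsf{ZPoly}_k[\mathcal B\Sigma_1]$ by Proposition II.3.

For $m$ large, any given $\theta\in\mathcal B\Sigma_1$ identifies $(ab)^m$ with $(ba)^m$, and $(a'b')^m$ with $(b'a')^m$. The function $\mathbf 1_{K_k}$ takes the value $1$ on the product of $k$ differences

$$\big((ab)^m-(ba)^m\big)\big((a'b')^m-(b'a')^m\big)\cdots .$$

Hence this bounded function needs exactly $k$ variables in $\mathcal B\Sigma_1$.

## V. Free variable minimization and growth rate

### A. Growth of tree series

The order of the pumping ideal is the degree of growth. Over words this recovers [10] and [1, Theorem III.3]. Over trees, the degree was previously computed for nonnegative weights [8].

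**Theorem V.1 (Growth).** Let $f\ne0$ be a ℤ-rational tree series, and let $g(m)=\max_{|t|\le m}|f(t)|$.

1. If $\chi_f$ is unbounded, then $g(m)=2^{\Theta(m)}$.
2. If $\chi_f$ is bounded, then $k=\operatorname{ord}(P)$ is finite and $g(m)=\Theta(m^k)$.

Consequently, for every $k\ge 0$, we have $f\in\mathsf{ZPoly}_k$ if and only if $|f(t)|=O(|t|^k)$. Polynomial growth is decidable, and its degree is computable.

*Proof.* The bound $g(m)\le2^{O(m)}$ always holds. By observability, finitely many linear forms $x\mapsto f(c'\cdot x\cdot t')$ define a norm on $E$. So if some $\mu(c)$ has an eigenvalue of modulus greater than $1$, iterating $c$ gives exponential growth.

Otherwise, integrality and Kronecker's theorem show that all eigenvalues are zero or roots of unity. Then $|\chi_f|\le n$. This proves item 1.

Suppose that $\chi_f$ is bounded, and hence takes finitely many values. Consider the linear forms $x\mapsto\operatorname{tr}e[x]$, where $e$ is a context-valued expression with one variable leaf and terms at its other leaves. Their common kernel, taken in each sort, is an ideal $J$. Finitely many of these forms define $J$, and each takes finitely many values on terms. Thus $\theta_J$ is finite, and $\chi_f$ is constant on its classes.

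Theorem III.3 now gives $f\in\mathsf{ZPoly}$. By Theorem IV.3, $k=\operatorname{ord}(P)$ is finite and $f\in\mathsf{ZPoly}_k$, so $g(m)=O(m^k)$. By the start of the proof, all eigenvalues are zero or roots of unity. Therefore $\mu(c)^{NX}$ is a polynomial in $X\ge1$, for each context $c$.

For the lower bound we may assume $k\ge1$, so that $P^{[k]}\neq0$. By multilinearity and observability, there are contexts $c_1,\dots,c_k$ and an expression $e$, with terms at its other leaves, such that
$$f\big(e[\Delta(c_1),\dots,\Delta(c_k)]\big)\ne0.$$
This number is the mixed difference, at $(1,\dots,1)$, of the polynomial
$$Q(X_1,\dots,X_k)=f\big(e[c_1^{NX_1},\dots,c_k^{NX_k}]\big).$$
Hence $\deg Q\ge k$. Choose a vector $\vec x$ of positive integers at which the top homogeneous part of $Q$ is nonzero. Then $|Q(Y\vec x)|=\Omega(Y^k)$, and the corresponding trees have size $O(Y)$. ∎

### B. When growth gives the number of variables

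A marked product $L_0a_1L_1\cdots a_jL_j$ is *unambiguous* if every word has at most one factorization of this form.

**Theorem V.2 (Free variable minimization).**

1. Over trees, $\mathsf{ZSF}_k=\mathsf{ZSF}\cap\mathsf{ZPoly}_k$ for every $k$.
2. A prevariety $\mathcal C$ satisfies $\mathsf{ZPoly}_k[\mathcal C]=\mathsf{ZPoly}[\mathcal C]\cap\mathsf{ZPoly}_k$ for every $k$ if and only if it is closed under unambiguous marked products.

The proof descends from $I_{\mathcal L}$ to $P$ by repeating the following step.

**Induction Step V.3.** Let $\mathcal L$ be FO over trees, or a prevariety closed under unambiguous marked products. Let $W$ be a representation in which the terms take finitely many values, and let $J$ be an ideal of $W$ with $J^{[2]}=0$. If $\theta_J\in\mathcal L$, then equality of values in $W$ is also a congruence of $\mathcal L$.

*Proof of Theorem V.2.* Let $\mathcal L$ be as in Induction Step V.3, and let $f\in\mathsf{ZPoly}[\mathcal L]$. Put $J_m=I_{\mathcal L}^{[m]}+P$ for $m\geq1$. Then $J_1=I_{\mathcal L}$, so $\theta_{J_1}\in\mathcal L$. Since $I_{\mathcal L}$ has finite order, $J_m=P$ for large $m$.

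We have $J_m^{[2]}\subseteq J_{2m}\subseteq J_{m+1}$. The induction step, applied in the quotient by $J_{m+1}$, shows that $\theta_{J_m}\in\mathcal L$ implies $\theta_{J_{m+1}}\in\mathcal L$. Thus $\theta_P\in\mathcal L$ and $I_{\mathcal L}=P$. By Theorem IV.3, $f$ needs the same number of variables in $\mathcal L$ as in MSO.

Conversely, let $L\notin\mathcal C$ be an unambiguous marked product of languages of $\mathcal C$. Then $\mathbf 1_L$ lies in $\mathsf{ZPoly}[\mathcal C]\cap\mathsf{ZPoly}_0$, but not in $\mathsf{ZPoly}_0[\mathcal C]$. ∎

**Corollary V.4.** With the alphabet as part of the input, membership of tree series in $\mathsf{ZSF}$ is Turing-equivalent to first-order definability of regular tree languages.

*Proof.* Theorem IV.3 gives one reduction, viewing contexts as trees with the extra constant $\square$. For the other, Theorem V.2 shows that $\mathbf 1_L\in\mathsf{ZSF}$ exactly when the regular language $L$ is first-order definable. ∎

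Let $\mathrm{UPol}(\mathcal C)$ consist of the finite disjoint unions of unambiguous marked products of languages of $\mathcal C$. It is a prevariety whenever $\mathcal C$ is [18], [19]. It is closed under unambiguous marked products, by distributivity.

**Corollary V.5.** For every prevariety $\mathcal C$ and every $k$,
$$\mathsf{ZPoly}[\mathcal C]\cap\mathsf{ZPoly}_k=\mathsf{ZPoly}_k[\mathrm{UPol}(\mathcal C)].$$
Moreover, $\mathsf{ZPoly}[\mathcal C]$ has decidable membership if and only if $\mathrm{UPol}(\mathcal C)$ does.

*Proof.* The indicator of a language of $\mathrm{UPol}(\mathcal C)$ is a sum of functions that count factorizations over $\mathcal C$. Substituting such sums in Proposition II.3 gives $\mathsf{ZPoly}[\mathrm{UPol}(\mathcal C)]=\mathsf{ZPoly}[\mathcal C]$. The equality now follows from Theorem V.2. Its case $k=0$, together with Theorem IV.3, gives the last assertion. ∎

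## VI. Complexity of star-freeness

We return to words and to the problem of [1]. The input is an alphabet and a ℤ-weighted automaton, with weights in binary.

**Theorem VI.1.** Deciding whether $f\in\mathsf{ZSF}$ is PSPACE-complete. So is deciding whether $f\in\mathsf{ZSF}_k$, whether $k$ is fixed or part of the input.

Over words, $P_C$ is the two-sided ideal of $E$ generated by the $\Delta(c)$, and $P_T=P_CV$. Hence $\operatorname{ord}(P)\le k$ means $P_C^{k+1}=0$. Put

$$R=\{x\in E:\operatorname{tr}(xy)=0\text{ for all }y\in E\}.$$

This is an ideal on which the trace vanishes, so $R^n=0$. Let $S$ be the image of $A^*$ in $E/R$. It is the syntactic monoid of the family of level sets of $\chi_f$. The next lemma gives multilinear generators of $P_C$.

**Lemma VI.2.** Suppose that $S$ is finite. Then $P_C$ is generated by the images of the elements
$$u_1\cdots u_n\,(x-y)\,v_1\cdots v_n,\tag{3}$$
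where the words $u_i,v_i,x,y$ all have the same idempotent image in $S$.

*Proof of Theorem VI.1.* Star-freeness of the language $L$ of a deterministic automaton is PSPACE-hard [20]. By Theorem V.2, it is equivalent both to $\mathbf 1_L\in\mathsf{ZSF}$ and to $\mathbf 1_L\in\mathsf{ZSF}_k$. This proves the lower bounds.

For the upper bounds, assume $f\ne0$. In polynomial time, compute the minimal representation [21] and words $b_1=\varepsilon,b_2,\dots,b_d$ whose images form a basis of $E$. The integer vector $\sigma(w)=(\chi_f(wb_i))_i$ encodes $\mu(w)$ modulo $R$. From $\sigma(w)$, linear algebra gives in polynomial time both $\sigma(wa)$ and a matrix $x\equiv\mu(w)\pmod R$.

Guess a word letter by letter, storing only $\sigma$. If an entry leaves $[-n,n]$, some eigenvalue has modulus greater than $1$, and $f\notin\mathsf{ZPoly}$. If no word has this effect, then $|S|\le(2n+1)^{n^2}$.

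In the latter case, Theorem III.3 and Schützenberger's theorem [2] show that $f\in\mathsf{ZSF}$ exactly when $S$ is aperiodic. Since minimal polynomials have degree at most $n$, this means that $x^{n+1}-x^n\in R$ for every word. A violation can be guessed in the same way. Savitch's theorem gives the first upper bound.

Now let $f\in\mathsf{ZSF}$. Since $P_C\subseteq R$, we may assume $k<n$. By Theorems IV.3 and V.2, Lemma VI.2 and observability, $f\notin\mathsf{ZSF}_k$ exactly when
$$f(\alpha_0g_1\alpha_1\cdots g_{k+1}\alpha_{k+1})\ne0\tag{4}$$
for some words $\alpha_i$ and some elements $g_i$ of the form (3).

For $s\in S$, consider the span of the $\mu(w)$ such that $|w|\le m$ and $w$ has image $s$. The family of these spaces at $m$ determines the family at $m+1$. It therefore stabilizes by $m=n^2|S|$. By multilinearity, each of the polynomially many words in (4) can be taken of at most this length.

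The integer in (4) then has exponentially many bits, so it is nonzero modulo some integer with polynomially many bits. Guess this modulus. Then guess the words letter by letter, storing their vectors $\sigma$ and their matrices in the input automaton, reduced by the modulus. This checks (3) and (4) in polynomial space. ∎

## VII. Outlook

Counting in a logic is now reduced to the definability of languages in that logic. We leave three questions aside.

**First-order logic over trees.** Corollary V.4 is an equivalence between two problems. We do not decide either of them.

**The cost of the degree.** The proof of Theorem VI.1 computes the degree of growth of any ℤ-rational word series in polynomial space. Our lower bound comes from aperiodicity, and says nothing about the degree alone.

**Nonnegative coefficients.** The coefficients $f(G_\tau)$ of Theorem III.1 may be negative. A transfer theorem for ℕ-linear combinations in an arbitrary logic would need a further idea.

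## Appendix

### A. Proof of Proposition II.3

On a word, a type lists the marked letters and the classes of the factors around them. Marking the end marker adds no choice. So each $\#\tau$ counts factorizations as in item 1.

Conversely, given $L_0,\dots,L_j\in\mathcal C$, use the intersection of their syntactic congruences on both sorts. Its classes are Boolean combinations of quotients of the $L_i$, so they lie in $\mathcal C$. Each $L_i$ is a disjoint union of classes, which proves item 1.

For item 2, let $\theta_q$ identify the terms that satisfy the same sentences of the fragment up to quantifier rank $q$. On trees, we name the root and the hole by constants. The standard Ehrenfeucht–Fraïssé composition lemma (see [16]) says that $\theta_q$ is a finite congruence. It also says that the truth of a formula $\varphi(x_1,\dots,x_k)$ of rank at most $q$ depends only on the $\theta_q$-type of $\{x_1,\dots,x_k\}$ and on which marked node each variable denotes. Thus $\#\varphi$ is a sum of functions $\#\tau$ with $\tau$ of size at most $k$.

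Conversely, a formula can state that $x_1,\dots,x_j$ are in strictly increasing depth-first order and form a set of type $\tau$. It does so by relativizing to each piece the sentence that defines its class. On words the pieces are intervals, and relativization to an interval preserves $\mathcal B\Sigma_\ell$. ∎

### B. Proof of Lemma III.2

If $I$ has finite order, the elements of $I_C$ are nilpotent and have trace zero.

Conversely, suppose that the trace vanishes on $I_C$. All positive powers of an element of $I_C$ have trace zero, so the element is nilpotent. An algebra of nilpotent $n\times n$ matrices is strictly triangularizable. Hence $I_C^nV=0$.

By flattening compositions, view a tree-valued expression as a tree over the alphabet, extended with constants from $V$ and unary symbols from $E$. Call a symbol *special* if it comes from $I$. Let $r\ge1$ bound the arities. We claim that a tree with at least $(r+1)^j$ special symbols has its value in $I_C^jV$.

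This is clear for $j=0$. For $j\ge1$, take a lowest node whose subtree has at least $(r+1)^j$ special symbols. The subtree at one of its children $y$ has at least
$$\frac{(r+1)^j-1}{r}\ge(r+1)^{j-1}$$
special symbols, but fewer than $(r+1)^j$. By induction, its value is in $I_C^{j-1}V$. The context above $y$ contains a special symbol, so its value is in $I_C$. This proves the claim.

A context-valued expression is handled by applying it to an arbitrary vector of $V$. Thus $\operatorname{ord}(I)<M$, where $M=(r+1)^n$.

Finally, $I^{[0]},\dots,I^{[M]}$ are the least subspaces satisfying the following conditions:

- $I^{[0]}$ is the whole representation, and $I\subseteq I^{[1]}$;
- each operation maps $I^{[m_1]}\times\dots\times I^{[m_p]}$ into $I^{[m]}$ whenever $m\le\sum_i m_i$.

They are computed by saturation, which gives the order. ∎

### C. Proof of Lemma IV.1

We first treat trees. Take a maximal chain $W_T=U_0\supset U_1\supset\dots\supset U_p=0$ of subspaces stable under contexts. We show by induction on $j$ that trees take finitely many values modulo $U_j$. For the step, work modulo $U_{j+1}$ and put $U=U_j/U_{j+1}$.

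The contexts have finitely many actions on $U$. Indeed, the eigenvalues of these actions are zero or roots of unity, so their traces are integers of absolute value at most $\dim U$. On the algebra that they span, the kernel of the form $(x,y)\mapsto\operatorname{tr}(xy)$ is a nilpotent ideal. This ideal is zero because $U$ is irreducible. An action is therefore determined by the traces of its products with a fixed basis of actions.

By the pigeonhole principle, every sufficiently high tree can be written $t=c_1c_2t'$, where

- $c_2\ne\square$;
- $c_1c_2$ and $c_1$ have the same action on $U$;
- $d=\mu(c_2t')-\mu(t')$ lies in $U$.

For every $i\ge0$ we get
$$\mu(c_1c_2^{i+1}t')-\mu(c_1c_2^it')=\mu(c_1c_2^i)\,d=\mu(c_1)\,d.$$
Since $\mu(c_2)$ has finitely many powers, $\mu(c_1)d=0$. So $t$ has the same value as the smaller tree $c_1t'$. All values are thus taken by trees of bounded height, which completes the step.

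The monoid $\mu(C)$ is now generated by the finitely many elements $a(v_1,\dots,\square,\dots,v_r)$ with $v_i\in\mu(T)$. Regard them as unary letters acting on $W_C$ by left multiplication, with $\mu(\square)$ as the constant. The same argument shows that $\mu(C)$ is finite. ∎

### D. Proof of Induction Step V.3

We treat the hole of a context as a leaf. A *frame* is a term in which one subterm is replaced by a variable $z$ of the same sort. It induces a linear map between sorts of $W$, and this map preserves $J$.

A frame has the form $c\cdot z$ or, up to the order of the arguments, $c\cdot a(\dots,c'\cdot z,\dots,c'',\dots)$. Since $J^{[2]}=0$, its restriction to $J$ depends only on this shape and on the $\theta_J$-classes of the boundedly many terms in it.

A *state* is a pair $q=(\gamma,K)$. Here $K$ is a $\theta_J$-class, and $\gamma$ is the restriction to $J$ of a frame whose variable has the sort of $K$. There are finitely many states. Choose a representative $s_K$ of each class, and put
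$$g_q(s)=\gamma\big(\mu(s)-\mu(s_K)\big)\qquad(s\in K).$$
This function takes finitely many values.

For $q'=(\gamma',K')$ and a frame $F$, write $q\to_Fq'$ if $\gamma'=\gamma\circ F$ on $J$ and $F(K')\subseteq K$. In that case
$$g_q(F(s))=g_{q'}(s)+\delta(q,F,q')\qquad(s\in K'),$$
where $\delta(q,F,q')=g_q(F(s_{K'}))$. This identity shows that $\delta$ is additive along paths. It vanishes on loops, since iterating a loop would otherwise give infinitely many values of $g_q$.

Consequently, if $q$ and $q'$ lie in the same strongly connected component, then $\delta(q,F,q')$ does not depend on $F$. We write it $\delta(q,q')$.

Each node $x$ of a term has a state $q(x)$, given by the frame above $x$ and the class of the subterm $s_x$ at $x$. Put $G(x)=g_{q(x)}(s_x)$. If $y$ is a descendant of $x$ and their states lie in the same component, then
$$G(x)=G(y)+\delta(q(x),q(y)).\tag{5}$$

Let $y$ have label $a$ and children $y_1,\dots,y_r$, with subterms in the classes $K_1,\dots,K_r$. Write $\mu(s_{y_i})=\mu(s_{K_i})+d_i$ with $d_i\in J$, and expand $\mu(s_y)$. Since $J^{[2]}=0$, we obtain
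$$G(y)=g_{q(y)}\big(a(s_{K_1},\dots,s_{K_r})\big)+\sum_iG(y_i).\tag{6}$$
The first summand depends only on $a$ and on the states of $y$ and its children. At the root $\gamma$ is the identity, so the state and the value of $G$ there determine the value of the term.

*First-order logic over trees.* The state of a node is first-order definable, by relativizing the definitions of the $\theta_J$-classes. We define "$q(x)=q$ and $G(x)=v$" by induction on the components, starting with those that reach no other.

The formula asks for a descendant $y$ of $x$, possibly $x$ itself, whose state is in the component of $q$ while the states of its children are not. Such a node always exists. Each $G(y_i)$ is definable by induction, and (5) and (6) give $G(x)$. Hence the terms with a given value form a first-order definable set.

*Prevarieties.* Read a word of either sort from its root, and cut it at the letters where the component of the state changes. This gives $w=u_0a_1u_1\cdots a_ju_j$, with $j$ smaller than the number of states. Let $L_i\in\mathcal C$ be the $\theta_J$-class of the context $u_i$.

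The $L_i$ and the $a_i$ determine the states at both ends of every $u_i$. So in any factorization of any word according to $L_0a_1L_1\cdots a_jL_j$, the component changes exactly at the marked letters. The product is therefore unambiguous, and it belongs to $\mathcal C$. By (5) and (6), all its words have the same value.

Only finitely many such products occur. The words with a given value thus form a language of $\mathcal C$. ∎
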